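\documentclass[11pt]{amsart}

\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\title[A short proof of slope $1$ stability after inverting $2$]{A short proof of slope $1$ homological stability for configuration spaces after inverting $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Kupers and Miller showed that the unordered configuration spaces of a non-compact connected topological manifold of dimension at least $3$ have homological stability of slope $1$ with $\Z[1/2]$ coefficients. Their argument rests on Cohen's computation of the homology of configuration spaces of $\R^n$ and on handle decompositions of topological manifolds. We give a short proof that needs neither. Cohen's computation is replaced by the observation that exchanging two points in the boundary of a manifold reverses a normal orientation.
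\end{abstract}

\maketitle

\section{Introduction}

For a manifold $M$, write $F_k(M) \subset M^k$ for the space of $k$-tuples of distinct points and $C_k(M)=F_k(M)/\Sigma_k$ for the unordered configuration space. Our manifolds are topological, paracompact and Hausdorff, and have no boundary unless one is mentioned. When $M$ is connected and non-compact, bringing in a new point from infinity defines a stabilization map $t \colon C_k(M) \m C_{k+1}(M)$; see Section \ref{secStab}. McDuff \cite{Mc} showed that $t$ is a homology isomorphism in a range growing with $k$, and Segal \cite[Appendix A]{Se} made the range explicit.

\begin{theorem}[McDuff, Segal]\label{segal}
If $M$ is connected and non-compact, then $t_* \colon H_i(C_k(M);\Z) \m H_i(C_{k+1}(M);\Z)$ is an isomorphism whenever $i \leq k/2$.
\end{theorem}

Church \cite{Ch} and Randal-Williams \cite{RW1} obtained ranges of slope $1$ with rational coefficients. The subject of this note is the following strengthening, which is Theorem 1.4 of \cite{KM}.

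\begin{theorem}[Kupers--Miller]\label{main}
If $M$ is connected, non-compact and of dimension $n \geq 3$, then $t_* \colon H_i(C_k(M);\Z[1/2]) \m H_i(C_{k+1}(M);\Z[1/2])$ is an isomorphism whenever $i \leq k$.
\end{theorem}

Kupers and Miller read off the case $M=\R^n$ from Cohen's description \cite{CLM} of $H_*(C_k(\R^n);\mathbb{F}_p)$ in terms of Dyer--Lashof and Browder operations. They pass to general $M$ using handle decompositions, whose existence depends on work of Moise, Kirby--Siebenmann and Quinn. An independent proof by Cantero and Palmer \cite{CP} feeds Cohen's computation into the argument of \cite{RW1}. Short proofs are known over $\mathbb{Q}$, see for instance \cite[Section 2.3]{RW2}, but they do not see torsion.

Our proof treats all manifolds and all odd primes at once. It uses no homology operations, no spectral sequences and no prior knowledge of the case of $\R^n$ or of the symmetric groups. Beyond basic singular homology, we quote only the existence of collars and three standard properties of compactly supported cohomology.

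The idea is as follows. A transfer argument reduces the theorem to the interior of a manifold $W$ with boundary. We then allow points to enter $\partial W$. The manifold $C_k(W)$ has no homology relative to its boundary in degrees below $k$, so every class of such a degree comes from configurations which meet $\partial W$. Having one point in a given disc of $\partial W$ amounts to a stabilization. If the disc contains two or more points, then two of them can be exchanged inside it, because $n \geq 3$. The exchange reverses the normal orientation of the corresponding stratum. Once $2$ is inverted this gains one degree, which is exactly what is needed to discard such strata by induction on $k$.

Several ingredients are borrowed. Proving stability by filtering in compactly supported cohomology is the method of Arnol'd \cite{Ar} and Segal, and \cite{KM} likewise filters by the number of points in a closed subset. The transfer argument is due to Dold \cite{Do} and McDuff. Stratifying the fat diagonal by partitions is standard, see \cite{Pe}. That vanishing of coinvariants after inverting $2$ leads to slope $1$ is familiar from the theory of $E_k$-cells \cite{GKRW, KMP, BMS}. There, however, the case $M=\R^n$ of Theorem \ref{main} is an input, taken from \cite{CLM}; the variant in \cite{OJM} instead takes stability for bounded symmetric powers of $\R^2$ as its input. The closest relative of our induction that we know of is Ma's work on Hurwitz spaces \cite{Ma}. Working with cobar complexes, Ma passes from cones of stabilization maps for fewer points to a two-sided cone, and then back to a one-sided cone. The pair $(V,\partial V)$ of Section \ref{secOpen} is a geometric counterpart of that two-sided cone.

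\subsection{Organization}

Section \ref{secStab} constructs the stabilization maps and describes their cokernels by transfers. Section \ref{secBoundary} proves two vanishing results for configurations in a manifold with boundary. Section \ref{secOpen} combines them to prove Theorem \ref{main}.

\section{Stabilization maps and transfer maps}\label{secStab}

From now on homology has coefficients in $R=\Z[1/2]$ unless others are displayed. We regard a configuration as a finite subset, so $C_0(M)$ is a point and $C_k(M)$ is empty for $k<0$.

As in \cite{KM}, the map $t$ depends on the choice of an embedding, and we will prove Theorem \ref{main} for every choice. The first lemma serves only to show that there is one.

\begin{lemma}\label{emb}
Let $M$ be a non-compact connected $n$-manifold. There is an embedding $e \colon M \sqcup \R^n \m M$ whose restriction to $M$ is isotopic through embeddings to the identity.
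\end{lemma}

\begin{proof}
Take a locally finite cover of $M$ by relatively compact open sets homeomorphic to $\R^n$. Its intersection graph is connected, infinite and locally finite, so there are distinct members $B_0,B_1,\ldots$ with $B_j \cap B_{j+1} \neq \emptyset$. Choose a closed ball $D_0 \subset B_0$. Inductively, choose an ambient isotopy with compact support in $B_j$, from the identity to a homeomorphism $h_j$ such that $D_{j+1}=h_j^{-1}(D_j)$ lies in $B_j \cap B_{j+1}$.

A compact set meets only finitely many $B_j$, so on it the composite $h_0h_1\cdots h_j$ is eventually independent of $j$. The limit $f \colon M \m M$ is an injective local homeomorphism. Running the isotopies in succession, the $j$th during $[1-2^{-j},1-2^{-j-1}]$, gives an isotopy from the identity to $f$, which on each compact set is stationary near time $1$. If $f(x) \in D_0$, then $x \in D_{j+1} \subset B_j$ for all large $j$, which is impossible. So $f$ and the interior of $D_0$ define $e$.
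\end{proof}

\begin{definition}
Given any such $e$, define $t \colon C_{k-1}(M) \m C_{k}(M)$ by $t(x)=e(x) \cup \{e(0)\}$, where $0$ is the origin of $\R^n$.
\end{definition}

We need a second kind of stabilization. By Brown \cite{Bro}, the boundary of a topological manifold has a collar, so the inclusion of the interior is a homotopy equivalence. If $W$ is an $n$-manifold with boundary and $N$ is its interior, then $C_k(W)$ is locally homeomorphic to $W^k$. It is therefore an $nk$-manifold with boundary, and its interior is $C_k(N)$.

\begin{definition}\label{defs}
Suppose that $\partial W$ is non-empty and connected. Define
\[s \colon H_i(C_{k-1}(N)) \m H_i(C_k(W)) \cong H_i(C_k(N))\]
to be the map induced by $x \mapsto x \cup \{q\}$ for a point $q \in \partial W$. It does not depend on $q$.
\end{definition}

Next we recall the transfer maps. Let $P$ be a manifold, possibly with boundary. A singular simplex of $C_k(P)$ is the same as a set of $k$ pointwise distinct singular simplices of $P$, which we call its strands. Summing over all $j$-element subsets of the strands is a chain map, and it induces
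\[\tau_j \colon H_i(C_k(P)) \m H_i(C_j(P)) \qquad (0 \leq j \leq k).\]
These maps are natural for embeddings, and $\tau_k$ is the identity. Put
\[K_{i,k}(P)=\{z \in H_i(C_k(P)) \mid \tau_j z=0 \text{ for all } 0 \leq j<k\}.\]
This group does not involve a choice of stabilization map, which will allow us to compare $t_*$ with $s$.

\begin{lemma}[Dold, McDuff]\label{dold}
Let $(P,\sigma)$ be either $(M,t_*)$ or $(N,s)$. Then $\sigma$ is injective in all degrees, and
\[H_i(C_k(P))=\sigma H_i(C_{k-1}(P)) \oplus K_{i,k}(P).\]
\end{lemma}

\begin{proof}
Write $G_k=H_i(C_k(P))$ and $Q_k=G_k/\sigma G_{k-1}$, and let
\[\Phi_k=([\tau_0],\ldots,[\tau_k]) \colon G_k \m Q_0 \oplus \cdots \oplus Q_k.\]
A subset of a stabilized configuration either omits the new point or contains it. Hence $\tau_j\sigma=\tau_j+\sigma\tau_{j-1}$ on $G_{k-1}$ for $j<k$, where $\tau_{-1}=0$. This gives $\Phi_k\sigma=(\Phi_{k-1},0)$. The last component of $\Phi_k$ is the quotient map, so by induction on $k$ the map $\sigma$ is injective and $\Phi_k$ is an isomorphism.

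It follows that $\Phi_k^{-1}(Q_k)$ is a complement to $\sigma G_{k-1}$. It clearly contains $K_{i,k}(P)$. Conversely, let $z \in \Phi_k^{-1}(Q_k)$ and $j<k$. Counting subsets gives $\tau_l\tau_jz=\binom{k-l}{j-l}\tau_lz$ for $l \leq j$. Thus $\Phi_j(\tau_jz)=0$, and so $\tau_jz=0$.
\end{proof}

\section{Vanishing results for configurations in a manifold with boundary}\label{secBoundary}

By a local system we mean a locally constant sheaf of free $R$-modules of rank one. For a local system $\E$ on a locally compact Hausdorff space $Z$, we use compactly supported sheaf cohomology to define
\[d(Z;\E)=\sup\{j \mid H^j_c(Z;\E) \neq 0\},\]
with $\sup\emptyset=-\infty$. Subspaces carry the restricted local system, which we often omit from the notation. The orientation system of a manifold $Z$, with or without boundary, is written $\omega_Z$.

The next proposition lists the standard facts we use. Part (i) comes from the long exact sequence of an open subset and its complement \cite[III.7.6]{Iv}, part (ii) from the K\"unneth theorem over a principal ideal domain \cite[II.15.2]{Bre}, and part (iii) is Poincar\'e--Lefschetz duality (see \cite[V.9]{Bre} or \cite{Sp}).

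\begin{proposition}\label{rules}\leavevmode
\begin{enumerate}[(i)]
\item If $U \subset Z$ is open, then
\[d(Z) \leq \max\{d(U),\,d(Z \setminus U)\} \quad\text{and}\quad d(U) \leq \max\{d(Z),\,d(Z \setminus U)+1\}.\]
In particular, if $Z$ has a finite filtration by closed subsets, then $d(Z)$ is at most the largest value of $d$ on the successive differences.
\item If $d(Z;\E) \leq a$ and $d(Z';\E') \leq b$, then $d(Z \times Z';\E \boxtimes \E') \leq a+b$.
\item If $Z$ is an $m$-manifold with boundary, then $H^{m-i}_c(Z;\E) \cong H_i(Z,\partial Z;\E \otimes \omega_Z)$ for all $i$. In particular $d(Z;\E) \leq m$.
\end{enumerate}
\end{proposition}

For a manifold $Z$ of dimension $nk$, part (iii) says that
\begin{equation}\label{dual}
d(Z;\omega_Z) \leq (n-1)k \quad\Longleftrightarrow\quad H_i(Z,\partial Z)=0 \text{ for all } i<k.
\end{equation}

The first vanishing result contains all the global information we need about the manifold.

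\begin{lemma}\label{conn}
Let $W$ be a connected $n$-manifold with non-empty boundary, where $n \geq 2$. Then $d(C_k(W);\omega_{C_k(W)}) \leq (n-1)k$.
\end{lemma}

\begin{proof}
We first show by induction on $k$ that
\[d(F_k(W);\E_1 \boxtimes \cdots \boxtimes \E_k) \leq (n-1)k\]
for all local systems $\E_1,\ldots,\E_k$ on $W$. The case $k=0$ is trivial. Since $H_0(W,\partial W)$ vanishes with any local coefficients, (iii) gives $d(W;\E_j) \leq n-1$, and then (ii) gives $d(W^k) \leq (n-1)k$. Filter the fat diagonal $\Delta=W^k \setminus F_k(W)$ by the closed subsets of tuples with at most $m$ distinct entries. The successive differences are finite disjoint unions of copies of $F_m(W)$ with $m<k$, indexed by the partitions of $\{1,\ldots,k\}$ into $m$ blocks. On each copy the coefficients are again an external product, obtained by tensoring the $\E_j$ within each block. So $d(\Delta) \leq (n-1)(k-1)$, and (i) gives
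\[d(F_k(W)) \leq \max\{(n-1)k,\ (n-1)(k-1)+1\}=(n-1)k.\]

Now take every $\E_j$ to be $\omega_W$. By \eqref{dual}, the singular chain complex of $(F_k(W),\partial F_k(W))$ is exact in degrees below $k$. It consists of free $R[\Sigma_k]$-modules, so it is split exact in those degrees and remains so after taking coinvariants. The coinvariants form the singular chain complex of $(C_k(W),\partial C_k(W))$, and \eqref{dual} finishes the proof.
\end{proof}

The second vanishing result is the only place where we need $2$ to be invertible, or need $n \geq 3$ rather than $n \geq 2$.

\begin{lemma}\label{sign}
Let $W$ be an $n$-manifold with boundary, where $n \geq 3$, and let $L \subset \partial W$ be an open subset homeomorphic to $\R^{n-1}$. Then $d(C_a(L);\omega_{C_a(W)}) \leq (n-1)a-1$ for all $a \geq 2$.
\end{lemma}

\begin{proof}
The space $C_a(L)$ is a connected manifold of dimension $(n-1)a$ without boundary. By (iii), it suffices to show that $H_0(C_a(L);\omega_{C_a(W)} \otimes \omega_{C_a(L)})=0$. Both $\omega_W$ and $\omega_L$ are trivial on $L$. Hence a loop in $C_a(L)$ which permutes the points by $\pi$ acts on $\omega_{C_a(W)}$ by $\operatorname{sgn}(\pi)^n$ and on $\omega_{C_a(L)}$ by $\operatorname{sgn}(\pi)^{n-1}$. It acts on their tensor product by $\operatorname{sgn}(\pi)$. As $\dim L \geq 2$, some loop induces a transposition, so the group in question is $R/2R=0$.
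\end{proof}

\section{Homological stability for configurations in a non-compact manifold}\label{secOpen}

We begin with the stabilization map of Definition \ref{defs}.

\begin{proposition}\label{induction}
Let $W$ be a connected manifold of dimension $n \geq 3$ with non-empty connected boundary, and let $N$ be its interior. Then $s \colon H_i(C_{k-1}(N)) \m H_i(C_k(N))$ is surjective for $i<k$.
\end{proposition}

\begin{proof}
Choose disjoint open subsets $L,L' \subset \partial W$ homeomorphic to $\R^{n-1}$. The set $N \cup L \cup L'$ is open in $W$, and $L$ and $L'$ are closed in it. Therefore
\[U_k(a,b)=\{x \in C_k(N \cup L \cup L') \mid \#(x \cap L) \leq a,\ \#(x \cap L') \leq b\}\]
is open in $C_k(W)$ for all $a,b \geq 0$. It is a manifold with boundary whose interior is $C_k(N)$, so both inclusions $C_k(N) \subset U_k(a,b) \subset C_k(W)$ are homotopy equivalences.

On subspaces of $C_k(W)$ we always compute $d$ with coefficients in $\omega_{C_k(W)}$. Taking the union of two disjoint configurations is a local homeomorphism from an open subset of $C_a(W) \times C_{k-a}(W)$ to $C_k(W)$. It pulls $\omega_{C_k(W)}$ back to $\omega_{C_a(W)} \boxtimes \omega_{C_{k-a}(W)}$, so Proposition \ref{rules}(ii) applies to the products that appear below.

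Let $X_k=U_k(0,1)$. Its boundary is $L' \times C_{k-1}(N)$, and the inclusion $\partial X_k \subset X_k$ induces $s$ on homology. Since $s$ is injective by Lemma \ref{dold}, its cokernel is $H_i(X_k,\partial X_k)$. By \eqref{dual}, the proposition for a given $k$ is thus equivalent to
\begin{equation}\label{hyp}
d(X_k) \leq (n-1)k.
\end{equation}
This holds for $k=0$. Let $k \geq 1$, assume it for all smaller values, and put
\[Y=U_k(k,1) \qquad\text{and}\qquad V=U_k(1,1) \subset Y.\]

\emph{Step 1: $d(Y) \leq (n-1)k$.} The configurations in $Y$ which miss $L'$ form the open subset $C_k(N \cup L)$. Its complement is $L' \times C_{k-1}(N \cup L)$. Apply Lemma \ref{conn} to $N \cup L$ and note that $d(L') \leq n-1$. Both pieces then have $d \leq (n-1)k$, and hence so does $Y$.

\emph{Step 2: $d(V) \leq (n-1)k$.} Filter $Y \setminus V$ by the closed subsets of configurations with at least $a$ points in $L$, for $2 \leq a \leq k$. The successive differences are the products $C_a(L) \times X_{k-a}$. By Lemma \ref{sign} and the inductive hypothesis \eqref{hyp},
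\[d(C_a(L) \times X_{k-a}) \leq (n-1)a-1+(n-1)(k-a)=(n-1)k-1.\]
So $d(Y \setminus V) \leq (n-1)k-1$, and the claim follows from Step 1 and Proposition \ref{rules}(i).

\emph{Step 3: $s$ is surjective for $i<k$.} By Step 2 and \eqref{dual}, the map
\[H_i(\partial V) \m H_i(V) \cong H_i(C_k(N))\]
is surjective for $i<k$. We show that its image is the image of $s$. Write $\partial V=A \cup A'$, where
\[A=L \times U_{k-1}(0,1) \qquad\text{and}\qquad A'=L' \times U_{k-1}(1,0)\]
are the closed subsets of configurations which meet $L$ and $L'$ respectively. These are manifolds with common boundary $A \cap A'=L \times L' \times C_{k-2}(N)$, so collars provide a Mayer--Vietoris sequence. The inclusion $A \cap A' \subset A$ is the product of $L$ with $\partial X_{k-1} \subset X_{k-1}$, and is therefore injective on homology. It follows that $H_i(A) \oplus H_i(A') \m H_i(\partial V)$ is surjective.

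For $q \in L$, the inclusion $\{q\} \times C_{k-1}(N) \subset A$ is a homotopy equivalence, and its composite with $A \subset V$ induces $s$. So the image of $H_i(A)$ in $H_i(V)$ is the image of $s$. The same holds for $A'$, because $s$ does not depend on $q$. This completes the induction.
\end{proof}

To deduce the main theorem, we create a boundary far away from a given homology class.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dold}, it suffices to show that $K_{i,k+1}(M)=0$ for $i \leq k$. Let $c$ be a cycle representing an element of this group. For $0 \leq j \leq k$, choose a chain $b_j$ in $C_j(M)$ with $\partial b_j=\tau_jc$. The strands of $c$ and of the $b_j$ lie in a compact subset of $M$. As $M$ is not compact, there is a chart $\R^n \subset M$ disjoint from that subset. Let $W$ be the complement in $M$ of the open unit ball of this chart. It is a connected manifold with connected boundary $S^{n-1}$, and its interior $N$ contains all the strands.

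Thus $c$ represents an element of $K_{i,k+1}(N)$. That group is zero by Proposition \ref{induction} and Lemma \ref{dold}. So $c$ bounds in $C_{k+1}(N)$, and hence in $C_{k+1}(M)$.
\end{proof}

The argument also applies to other coefficients.

\begin{remark}
Theorem \ref{main} holds with coefficients in any $\Z[1/2]$-module. Indeed, the mapping cone of $t \colon C_k(M) \m C_{k+1}(M)$ has no reduced homology in degrees $i \leq k$ with such coefficients, by the universal coefficient theorem, and the proof of Lemma \ref{dold} gives injectivity with arbitrary coefficients.
\end{remark}

\begin{remark}
Omitting Lemma \ref{sign} yields a proof of Theorem \ref{segal} for $n \geq 2$. Take $R=\Z$ and replace \eqref{hyp} by $d(X_k) \leq (n-\tfrac12)k$, which says that $s$ is surjective for $i<k/2$. In Step 2, the trivial bound $d(C_a(L)) \leq (n-1)a$ gives
\[d(C_a(L) \times X_{k-a}) \leq (n-\tfrac12)k-\tfrac a2 \leq (n-\tfrac12)k-1 \qquad (a \geq 2).\]
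Hence $d(V) \leq (n-\tfrac12)k$, and Step 3 applies in degrees $i<k/2$. The passage from $N$ to $M$ is unchanged.
\end{remark}

\begin{thebibliography}{GKRW}

\bibitem[Ar]{Ar} V.~I. Arnol'd, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. \textbf{21} (1970), 30--52.

\bibitem[BMS]{BMS} C.~Bernard, J.~Miller and R.~J. Sroka, \emph{Partial bases and homological stability of $\mathrm{GL}_n(R)$ revisited}, arXiv:2405.09998.

\bibitem[Bre]{Bre} G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem[Bro]{Bro} M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. (2) \textbf{75} (1962), 331--341.

\bibitem[CP]{CP} F.~Cantero and M.~Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. \textbf{20} (2015), 753--805.

\bibitem[Ch]{Ch} T.~Church, \emph{Homological stability for configuration spaces of manifolds}, Invent. Math. \textbf{188} (2012), 465--504.

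\bibitem[CLM]{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Mathematics 533, Springer, 1976.

\bibitem[Do]{Do} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. (2) \textbf{75} (1962), 8--16.

\bibitem[GKRW]{GKRW} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[Iv]{Iv} B.~Iversen, \emph{Cohomology of sheaves}, Universitext, Springer, 1986.

\bibitem[KM]{KM} A.~Kupers and J.~Miller, \emph{Improved homological stability for configuration spaces after inverting $2$}, Homology Homotopy Appl. \textbf{17} (2015), 255--266; arXiv:1405.4441.

\bibitem[KMP]{KMP} A.~Kupers, J.~Miller and P.~Patzt, \emph{Improved homological stability for certain general linear groups}, arXiv:2106.12363.

\bibitem[Ma]{Ma} Z.~Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\mathbb{F}_q[t]$}, arXiv:2611.23721.

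\bibitem[Mc]{Mc} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology \textbf{14} (1975), 91--107.

\bibitem[OJM]{OJM} M.~{\O}rsnes Jansen and J.~Miller, \emph{A criterion for slope $1$ homological stability}, arXiv:2407.01124.

\bibitem[Pe]{Pe} D.~Petersen, \emph{A spectral sequence for stratified spaces and configuration spaces of points}, Geom. Topol. \textbf{21} (2017), 2527--2555.

\bibitem[RW1]{RW1} O.~Randal-Williams, \emph{Homological stability for unordered configuration spaces}, Q. J. Math. \textbf{64} (2013), 303--326.

\bibitem[RW2]{RW2} O.~Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an appendix joint with Q.~P. Ho, arXiv:2306.02345.

\bibitem[Se]{Se} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. \textbf{143} (1979), 39--72.

\bibitem[Sp]{Sp} E.~Spanier, \emph{Singular homology and cohomology with local coefficients and duality for manifolds}, Pacific J. Math. \textbf{160} (1993), 165--200.

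\end{thebibliography}

\end{document}
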